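\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\gamma}

\title{On contractive families: short proofs of two theorems of Austin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent\textbf{Abstract} \hspace{3pt}
Stein asked whether a finite family of continuous self-maps of a complete metric space must have a composition with a fixed point, given that every pair of points is contracted by some member of the family, by a uniform factor $\g<1$. Austin showed that the answer is no in general, and yes for two commuting maps.

We give a short proof of each result. Our counterexample is a shift equipped with counters. It is compact and works for every $\g$, so it also proves Mili\'cevi\'c's strengthening of Austin's counterexample. For two commuting maps we find the common fixed point by a single iteration, and we show that continuity is unnecessary.
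\end{quote}

\section{Introduction}

Throughout, $(X,\rho)$ is a non-empty metric space, and a \textbf{self-map} is a continuous map $X\to X$. For a given $\g\in(0,1)$, we say that a map $U$ \textbf{contracts} the pair $(x,y)$ if $\rho(Ux,Uy)\le\g\rho(x,y)$. A family $\F$ of maps is \textbf{$\g$-contractive} if every pair is contracted by at least one of its members. A \textbf{word} in $\F$ is a composition of one or more members of $\F$, with repetitions allowed.

In this language, Banach's principle \cite{Ban} gives $T$ a fixed point when $X$ is complete and $\{T\}$ is $\g$-contractive. The Generalized Banach Contraction Theorem reaches the same conclusion when $\{T,T^2,\dots,T^m\}$ is $\g$-contractive. It is due to Merryfield, Rothschild and Stein \cite{MRS} for continuous $T$, and to Merryfield and Stein \cite{MS} and Arvanitakis \cite{Arv} in general. Stein \cite{Stein} proposed a version for arbitrary finite families.

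\begin{conj}[Stein]\label{conj:stein}
For every finite $\g$-contractive family $\F$ of self-maps of a complete metric space, some word in $\F$ has a fixed point.
\end{conj}

Austin \cite{Aus} refuted this with two Lipschitz-1 maps and $\g=\frac34$. His space is the completion of a weighted binary tree, whose weights are defined and analysed through the minimal periods of finite words. Mili\'cevi\'c \cite{Mil1} later found a compact counterexample for every $\g$. It is the completion of the set of finite words under an ultrametric, which is built from three families of sets subject to six conditions. Austin also proved that a $\g$-contractive pair of commuting self-maps of a complete space has a unique common fixed point.

In Section \ref{sec:counter} we obtain both counterexample theorems from one explicit pair of maps on a product of finite sets. No completion and no combinatorics of words are needed. In Section \ref{sec:comm} we prove the theorem on commuting pairs, and then remove its continuity hypothesis. The two sections are independent, and neither uses any result from the papers above.

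\section{A counterexample to the general conjecture}\label{sec:counter}

Several ideas here come from earlier work. As in \cite{Aus}, the two maps prepend the letters $a$ and $b$, so that only periodic sequences can be fixed, and a map gains contraction when its letter breaks a period. As in \cite{Mil1}, the metric is an ultrametric whose non-zero values are powers of $\g$. Our counters are related to a device in \cite{Mil1}, where the prefixes of a periodic word are separated according to their lengths modulo powers of $2$.

The simplification is to give each period $n$ a coordinate of its own. This coordinate is a counter, which advances when the new letter is consistent with period $n$ and is erased otherwise. Advancing prevents fixed points, and erasing gives contraction.

\subsection{The construction}

Fix $\g\in(0,1)$. Let $X$ be the set of all sequences
\[
x=(c_1,t_1,c_2,t_2,\dots),\qquad c_n\in\{a,b\},\quad t_n\in\Z/(n+1)\Z .
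\]
We call $c_n$ the $n$th \textbf{letter} of $x$ and $t_n$ its $n$th \textbf{counter}. They occupy positions $2n-1$ and $2n$. For $x\ne y$ put $\rho(x,y)=\g^k$, where $k$ is the first position at which $x$ and $y$ differ. This is the usual ultrametric on a product of finite sets, so $X$ is compact, and in particular complete.

For $e\in\{a,b\}$ define $T_e x=(c_1',t_1',c_2',t_2',\dots)$ by
\[
(c_1',c_2',c_3',\dots)=(e,c_1,c_2,\dots),\qquad
t_n'=\begin{cases} t_n+1&\text{if } c_n=e,\\ 0&\text{if } c_n\ne e.\end{cases}
\]
Thus the letters shift, while each counter stays in its place.

\subsection{Periodicity and the counters}

\begin{lem}\label{lem:nofix}
No word in $T_a,T_b$ has a fixed point.
\end{lem}

\begin{proof}
Suppose a word of length $m\ge1$ fixes $x_0$. Applying it repeatedly, one map at a time, gives points $x_{j+1}=T_{e_j}x_j$ with $x_{j+m}=x_j$ for all $j\ge0$. Since $e_j$ is the first letter of $x_{j+1}$, it is the $m$th letter of $x_{j+m}=x_j$. Hence every step $x_j\mapsto T_{e_j}x_j$ adds $1$ to the $m$th counter. The $m$th counters of $x_m$ and $x_0$ therefore differ by $m$, which is non-zero modulo $m+1$. This contradicts $x_m=x_0$.
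\end{proof}

\subsection{Contractivity}

\begin{thm}\label{thm:counter}
For every $\g\in(0,1)$, the maps $T_a,T_b$ are Lipschitz-1 self-maps of the compact space $(X,\rho)$, they form a $\g$-contractive family, and no word in them has a fixed point. In particular, Conjecture \ref{conj:stein} is false.
\end{thm}

\begin{proof}
Let $x\neq y$ first differ at position $k$. Each entry of $T_ex$ depends only on the entries of $x$ at the same or earlier positions. So $T_ex$ and $T_ey$ agree before position $k$, and both maps are Lipschitz-1. To contract $(x,y)$ we need only choose $e$ so that they also agree at position $k$.

If position $k$ holds a letter, either choice works, because the new letter there is $e$ or is copied from an earlier position. If position $k$ holds the $n$th counter, then $x$ and $y$ have the same $n$th letter. Take $e$ to be the other letter, so that both $n$th counters become $0$.

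The assertion about fixed points is Lemma \ref{lem:nofix}.
\end{proof}

\noindent\textbf{Remark} \hspace{3pt}
The modulus $n+1$ is there only for compactness. With all counters in $\Z$, the same proofs give a complete non-compact example, as in \cite{Aus}.

\section{The case of two commuting maps}\label{sec:comm}

Austin's proof follows an orbit along which $\rho(x,Tx)$ tends to zero. It then analyses the gaps between successive uses of $S$ to find points where $\rho(x,Sx)$ is small too, and builds a second sequence from these approximate fixed points. The case of a convergent $T$-orbit is handled separately.

We keep his method of choosing a contracting map at each step, and his triangle-inequality estimate, but we shrink $\rho(Sx,Tx)$ instead. (Points whose images under different maps are close also appear in Mili\'cevi\'c's work on three maps \cite{Mil2}.) Along the resulting orbit $S$ and $T$ are almost interchangeable, so it does not matter which of them contracts a given pair. Banach's argument then goes through with a summable error.

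\subsection{Two continuous maps}

\begin{prop}\label{prop:orbit}
Let $\{S,T\}$ be a $\g$-contractive pair of commuting maps, not necessarily continuous, on a complete metric space $X$. Then there is a sequence $(x_n)$ in $X$ such that $x_n$, $Sx_n$ and $Tx_n$ all converge to the same point $p$.
\end{prop}

\begin{proof}
Take any $x_0$ and put $C=\rho(Sx_0,Tx_0)$. Given $x_n$, choose $U\in\{S,T\}$ contracting $(Sx_n,Tx_n)$, and set $x_{n+1}=Ux_n$. As $U$ commutes with $S$ and $T$,
\[
\rho(Sx_{n+1},Tx_{n+1})=\rho(USx_n,UTx_n)\le\g\rho(Sx_n,Tx_n).
\]
So $\rho(Sx_n,Tx_n)\le C\g^n$. Since $x_{n+1}$ is one of these two points,
\begin{equation}\label{eq:both}
\rho(Vx_n,x_{n+1})\le C\g^n\qquad\text{for both } V=S \text{ and } V=T.
\end{equation}
Write $d_n=\rho(x_n,x_{n+1})$. If $V\in\{S,T\}$ contracts $(x_n,x_{n+1})$, then \eqref{eq:both} gives
\[
d_{n+1}\le\rho(x_{n+1},Vx_n)+\rho(Vx_n,Vx_{n+1})+\rho(Vx_{n+1},x_{n+2})
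\le\g d_n+2C\g^n .
\]
By induction $d_n\le\g^nd_0+2Cn\g^{n-1}$, which is summable. Hence $(x_n)$ converges to some $p$, and by \eqref{eq:both} so do $(Sx_n)$ and $(Tx_n)$.
\end{proof}

\begin{thm}[Austin]\label{thm:two}
Two commuting self-maps $S,T$ of a complete metric space which form a $\g$-contractive family have exactly one common fixed point.
\end{thm}

\begin{proof}
By continuity, the point $p$ of Proposition \ref{prop:orbit} satisfies $Sp=p=Tp$. There is no other such point, since neither map would contract a pair of distinct common fixed points.
\end{proof}

\subsection{Removing continuity}

A further short argument strengthens the theorem.

\begin{thm}
Theorem \ref{thm:two} remains true when $S$ and $T$ are not assumed continuous.
\end{thm}

\begin{proof}
Uniqueness did not use continuity. For existence, take $(x_n)$ and $p$ from Proposition \ref{prop:orbit}. For each $y\in X$, some $V\in\{S,T\}$ contracts $(x_n,y)$ for infinitely many $n$. Passing to the limit along these $n$ gives
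\begin{equation}\label{eq:limit}
\rho(p,Vy)\le\g\rho(p,y).
\end{equation}
Taking $y=p$ shows that one of the maps fixes $p$, say $S$.

Let $A$ be the set of fixed points of $S$. Commutativity gives $T(A)\subseteq A$. Since $S$ contracts no pair of distinct points of $A$, the map $T$ contracts every pair in $A$. Consider the points $y_k=T^kp\in A$ for $k\ge1$.

If some $y_k$ equals $p$, then $\rho(p,Tp)=\rho(T^kp,T^kTp)\le\g^k\rho(p,Tp)$, so $Tp=p$. Otherwise, \eqref{eq:limit} with $y=y_k$ fails for $V=S$, so it holds for $V=T$, and $y_k\to p$. As $T$ is continuous on $A$, we again get $Tp=\lim y_{k+1}=p$.
\end{proof}

Austin conjectured that Theorem \ref{thm:two} extends to every finite commuting family, and Mili\'cevi\'c \cite{Mil2} proved this for three maps when $\g<10^{-23}$. Our argument does not address that conjecture. With three or more maps, \eqref{eq:both} would require all the images of $x_n$ to draw together, whereas each step is only guaranteed to contract one pair of them.

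\end{document}
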